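\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[A short proof of higher H\"older regularity]{A short proof of higher H\"older regularity for the subquadratic fractional $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the H\"older estimates of Garain, Lindgren and Tavakoli for the equation
\[
\partial_t u+(-\Delta_p)^s u=f,
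\]
where $1<p<2$, $0<s<1$ and $f$ is bounded. A Caccioppoli inequality leads directly to a linear decay inequality for an integral modulus of continuity of $u$, from which the spatial exponent can be read off. The proof uses no previous regularity theory for the equation, no bootstrap of exponents and no viscosity solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The subject of this note is the interior regularity of weak solutions of
\begin{equation}\label{eq:main}
\partial_t u+(-\Delta_p)^s u=f,\qquad 1<p<2,\quad 0<s<1,
\end{equation}
where $f$ is locally bounded and
\[
(-\Delta_p)^s u(x,t)=2\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\dd y .
\]
Garain, Lindgren and Tavakoli \cite{GLT} proved that locally bounded solutions with bounded tail are H\"older continuous with any exponent below $\Theta$ in space and any exponent below $\Gamma$ in time, where
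\[
\Theta=\min\Big\{1,\frac{sp}{p-1}\Big\},\qquad
\Gamma=\frac{\Theta}{sp+(2-p)\Theta}=\min\Big\{1,\frac{1}{sp-(p-2)}\Big\}.
\]
Our purpose is to give a simpler proof of their theorem. Apart from basic real analysis, it relies only on Campanato's criterion for H\"older continuity.

\subsection{Main result}
The notation in the following statement is explained in Section \ref{sec:prel}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be bounded and open, $I=(t_0,t_1]$, $1<p<2$ and $0<s<1$. Let $u$ be a local weak solution of \eqref{eq:main} in $\Omega\times I$, with $f\in L^\infty_\loc(\Omega\times I)$. Suppose that $Q=Q_{R,R^{sp}}(x_0,T_0)\Subset\Omega\times I$ and that
\[
M=\|u\|_{L^\infty(Q)}+\sup_{T_0-R^{sp}<t\le T_0}\Tail_{p-1,sp}(u(\cdot,t);x_0,R)^{p-1}+R^{sp}\|f\|_{L^\infty(Q)}+1
\]
is finite. Then $u$ has a continuous representative in $Q_{R/2,(R/2)^{sp}}(x_0,T_0)$. For all $0<\theta<\Theta$ and $0<\gamma<\Gamma$, it satisfies
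\begin{align}
\sup_{T_0-(R/2)^{sp}<t\le T_0}[u(\cdot,t)]_{C^\theta(B_{R/2}(x_0))}&\le C M^{1+\theta\frac{2-p}{sp}}R^{-\theta},\label{eq:xest}\\
\sup_{x\in B_{R/2}(x_0)}[u(x,\cdot)]_{C^\gamma((T_0-(R/2)^{sp},T_0])}&\le C M R^{-sp\gamma},\label{eq:test}
\end{align}
with $C=C(N,s,p,\theta,\gamma)$. In particular, if $M$ is finite for every such cylinder, then
\[
u\in C^\theta_{x,\loc}(\Omega\times I)\cap C^\gamma_{t,\loc}(\Omega\times I).
\]
\end{theorem}

\subsection{Comments on the result and its proof}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GLT}, where the spatial estimate has the larger factor $M^{1+\frac{2-p}{sp}}$. Two details of the formulation in the arXiv version of \cite{GLT} call for a comment.

First, the time estimate is printed there with $R^{-\gamma}$ in place of $R^{-sp\gamma}$. This is a misprint in the scaling. Indeed, take $u=R^{-sp}t$, $f=R^{-sp}$ and $T_0=0$. Then $M$ does not depend on $R$, and the time seminorm is a constant multiple of $R^{-sp\gamma}$.

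Second, the conclusion on all of $\Omega\times I$ is to be read, as above, with the finiteness assumption holding around every point. To see why, let $g$ be any absolutely continuous function of time. Put $u=g(t)+A(t)\chi_{\{|x|>L(t)\}}$, where $L=2+|g'|$ and $2|A|^{p-2}A\int_{|y|>L}|y|^{-N-sp}\dd y=g'$. In $B_1$ we have $u=g$ and $\partial_tu+(-\Delta_p)^su=O(|g'|/L)=O(1)$. Thus $u$ need not be H\"older continuous at times when the tail is unbounded. See \cite{KW,GLT} for related examples.

We now describe the proof. Testing the equation for $w=u(\cdot+h,\cdot)-u$ with $|w|^{q-1}w$ produces an energy with a weight that degenerates where the increments of $u$ are large. In \cite{GLT} this weight is controlled by a H\"older bound for $u$. An iteration of Besov exponents, based on second differences, improves that bound, and a second iteration feeds the improvement back into the weight.

Here we compare the increments of $w$ with those of $u$ instead. Given a small $\lambda>0$, either the former are at most $\lambda$ times the latter, or the energy controls their power $m=q+p-1$ with no weight. If $\omega$ denotes the spatial modulus of continuity of $u$ in $L^m$, this gives, up to a shrinking of the domain,
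\begin{equation}\label{eq:idea}
\omega(\lambda r)\le C_0\lambda\,\omega(r)+C_\lambda r^{\frac{sp}{p-1}},
\end{equation}
with $C_0$ independent of $\lambda$. The two terms on the right correspond to the two entries of the minimum defining $\Theta$. Inequality \eqref{eq:idea} is the new step. It is applied with a single value of $q$, and it covers all $s$ and $p$ at once.

\subsection{Known results}
H\"older continuity with a small exponent for the parabolic fractional $p$-Laplace equation was proved for all $p>1$ in \cite{APT,Liao}. Explicit exponents were obtained by finite differences, following Brasco and Lindgren \cite{BL}. The stationary equation is treated in \cite{BLSc} for $p\ge2$ and in \cite{GL} for $p<2$. The parabolic counterparts are \cite{BLSt} and \cite{GLT}.

A second approach is the Ishii--Lions method, which Biswas and Topp \cite{BT} applied to the stationary equation; see also \cite{Xiao}. It has been carried over to the parabolic equation by Jesus, Sobral and Urbano \cite{JSU} in the degenerate range, and by Prasad \cite{Prasad} for all $p>1$. For $sp>p-1$, Prasad obtains Lipschitz continuity in space, an endpoint that we do not reach. He also notes that the method extends to bounded sources and to higher H\"older estimates. His proof starts from the H\"older theory of \cite{APT,Liao}, passes to pointwise inequalities through a comparison principle, and then runs a bootstrap with doubled variables. None of these steps is needed for Theorem \ref{thm:main}.

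Several of our ingredients come from earlier work, although we prove the forms that we need.
\begin{itemize}
\item Testing with powers of a finite difference is the method of \cite{BLSc,BLSt,GL,GLT}, and Proposition \ref{prop:cacc} is a version of the energy estimates in those papers.
\item A pointwise inequality close to \eqref{eq:pointwise} appears in the work of B\"ogelein, Duzaar, Liao, Molica Bisci and Servadei \cite[Section 2.2]{BDLMS} on the homogeneous stationary equation. They too stay on integral scales and pass to H\"older spaces by an embedding, but they use second differences and iterations of exponents.
\item Treating the tail as a right-hand side is a standard device; see for instance \cite{DKLN}. The scaling in Section \ref{sec:main} is the one of \cite{GLT}.
\item Splitting a function into a mollification and a remainder is classical in approximation theory, and \eqref{eq:idea} is iterated in the manner of Campanato.
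\item Deriving time regularity by averaging in space goes back to Kruzhkov \cite{Kru}. Section \ref{sec:time} is a shortened form of the argument in \cite{BLSt,GLT}.
\end{itemize}

\medskip
\noindent\textbf{Plan of the paper:} Section \ref{sec:prel} contains definitions and two elementary inequalities. The Caccioppoli inequality and \eqref{eq:idea} are proved in Section \ref{sec:decay}. Sections \ref{sec:space} and \ref{sec:time} give the estimates in space and in time for normalized solutions. Section \ref{sec:main} removes the normalization.

\section{Preliminaries}\label{sec:prel}

Throughout, $1<p<2$ and $0<s<1$. Constants $C$ may change from line to line. They depend only on $N,s,p$ and on the exponents in the statement at hand, and $C_\lambda$ may also depend on $\lambda$. We write
\[
Q_{R,r}(x_0,T_0)=B_R(x_0)\times(T_0-r,T_0],\qquad Q_\rho=B_\rho\times(-\rho,0],\qquad \dd\mu=\frac{\dd x\dd y}{|x-y|^{N+sp}},
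\]
and $J_l(a)=|a|^{l-2}a$ for $l>1$. For a function $v$ of $x$, and possibly of $t$, we set
\[
v_h(x)=v(x+h),\qquad \delta_hv=v_h-v,\qquad Dv(x,y)=v(x)-v(y).
\]
Double integrals with no indicated domain are over $\R^N\times\R^N$. We fix $0\le\psi\in C_c^\infty(B_{1/2})$ with $\int\psi=1$ and put $\psi_r(x)=r^{-N}\psi(x/r)$. Convolutions act in $x$ only.

\medskip
\noindent\textbf{Function spaces:} As usual, $W^{s,p}(\Omega)$ consists of the $v\in L^p(\Omega)$ with $\iint_{\Omega\times\Omega}|Dv|^p\dd\mu<\infty$, and $[v]_{C^\theta(A)}=\sup_{x\ne y\in A}|v(x)-v(y)|/|x-y|^\theta$. Membership in $C^\theta_{x,\loc}$ means that the seminorm in $x$ is bounded uniformly in $t$ on compact subcylinders. The space $C^\gamma_{t,\loc}$ is defined in the same way, with $x$ and $t$ exchanged.

\medskip
\noindent\textbf{Tails and weak solutions:} We say that $v\in L^{p-1}_{sp}(\R^N)$ if $|v|^{p-1}/(1+|x|^{N+sp})$ is integrable, and we put
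\[
\Tail_{p-1,sp}(v;x_0,R)^{p-1}=R^{sp}\int_{\R^N\setminus B_R(x_0)}\frac{|v(y)|^{p-1}}{|y-x_0|^{N+sp}}\dd y.
\]
The notion of solution is that of \cite{GLT}.

\begin{definition}\label{def:sol}
A function $u$ is a \emph{local weak solution} of \eqref{eq:main} in $\Omega\times I$ if, for every $J=[\tau_1,\tau_2]\subset I$,
\[
u\in L^p(J;W^{s,p}_\loc(\Omega))\cap L^{p-1}(J;L^{p-1}_{sp}(\R^N))\cap C(J;L^2_\loc(\Omega))
\]
and
\begin{equation}\label{eq:weak}
\int_\Omega u\phi\dd x\Big|_{\tau_1}^{\tau_2}+\int_J\iint J_p(Du)\,D\phi\dd\mu\dd t=\int_J\int_\Omega(u\,\partial_t\phi+f\phi)\dd x\dd t
\end{equation}
for all $\phi\in L^p(J;W^{s,p}(\Omega))\cap C^1(J;L^2(\Omega))$ with spatial support compactly contained in $\Omega$.

A \emph{normalized solution} is a local weak solution in $Q_4$ such that
\[
\|u\|_{L^\infty(\R^N\times(-4,0])}\le1\qquad\text{and}\qquad\|f\|_{L^\infty(Q_4)}\le1.
\]
\end{definition}

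We shall use \eqref{eq:weak} for normalized solutions only with $\phi$ independent of time. By continuity in $L^2_\loc$, a normalized solution satisfies $|u(\cdot,t)|\le1$ a.e.\ in $B_4$ for every $t\in(-4,0]$.

\begin{lemma}
For real numbers $a\ne b$ and $q\ge2$,
\begin{gather}
(p-1)(|a|+|a-b|)^{p-2}|a-b|\le|J_p(a)-J_p(b)|\le2|a-b|^{p-1},\label{eq:Jp}\\
|J_{q+1}(a)-J_{q+1}(b)|\ge\tfrac12(|a|^{q-1}+|b|^{q-1})|a-b|\ge2^{-q}|a-b|^q.\label{eq:Jq}
\end{gather}
\end{lemma}

\begin{proof}
We have $J_p(a)-J_p(b)=(p-1)\int_b^a|\xi|^{p-2}\dd\xi$. The lower bound in \eqref{eq:Jp} holds because $|\xi|\le|a|+|a-b|$ on the interval of integration. The upper bound holds because, among intervals of a given length, the one centered at $0$ gives the largest integral. For \eqref{eq:Jq}, note that
\[
(J_{q+1}(a)-J_{q+1}(b))(a-b)-\tfrac12(|a|^{q-1}+|b|^{q-1})(a-b)^2=\tfrac12(|a|^{q-1}-|b|^{q-1})(a^2-b^2)\ge0
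\]
and that $\max\{|a|,|b|\}\ge|a-b|/2$.
\end{proof}

Finally, we recall the classical criterion of Campanato \cite{Cam} and Meyers \cite{Mey}.

\begin{lemma}\label{lem:camp}
Let $0<\theta<1$ and $\|v\|_{L^\infty(B_1)}\le K$. Suppose that
\[
\frac1{|B_r|^2}\iint_{B_r(z)\times B_r(z)}|Dv|\dd x\dd y\le Kr^\theta\qquad\text{for all }z\in B_{1/2}\text{ and }0<r\le\tfrac18 .
\]
Then $v$ has a representative with $[v]_{C^\theta(B_{1/2})}\le C(N,\theta)K$.
\end{lemma}

\section{Decay of the modulus of continuity}\label{sec:decay}

In this section $u$ is a normalized solution and $q\ge2$ is fixed. Given $h\in\R^N$, we put
\[
w=\delta_hu,\qquad E=J_p(Du_h)-J_p(Du),\qquad G=E\,D\big(J_{q+1}(w)\big).
\]
Since $Du_h-Du=Dw$, both factors of $G$ have the sign of $Dw$, and so $G\ge0$. Moreover $|w|\le2$, and \eqref{eq:Jp} gives $|E|\le2|Dw|^{p-1}\le8$.

\begin{proposition}[Caccioppoli inequality]\label{prop:cacc}
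If $|h|\le\frac12$, $0<d\le1$ and $1\le\rho\le3-d$, then
\[
\sup_{-\rho<t\le0}\int_{B_\rho}|w(x,t)|^{q+1}\dd x+\int_{-\rho}^0\iint_{B_\rho\times B_\rho}G\dd\mu\dd t\le\frac C{d^2}\int_{Q_{\rho+d}}|w|^q\dd x\dd t .
\]
\end{proposition}

\begin{proof}
Choose $\eta\in C_c^\infty(B_{\rho+d}\times(-\rho-d,\infty))$ with $0\le\eta\le1$, $\eta=1$ on $Q_\rho$ and $|\nabla\eta|+|\partial_t\eta|\le C/d$.

\smallskip
\noindent\textbf{Step 1: Testing.} We claim that, for $-\rho<T\le0$,
\begin{multline}\label{eq:identity}
\int_{B_3}\frac{\eta^2|w|^{q+1}}{q+1}(x,T)\dd x+\int_{-3}^T\iint E\,D\big(\eta^2J_{q+1}(w)\big)\dd\mu\dd t\\
=\int_{-3}^T\int_{B_3}\Big(\partial_t(\eta^2)\frac{|w|^{q+1}}{q+1}+\eta^2J_{q+1}(w)\,\delta_hf\Big)\dd x\dd t .
\end{multline}
For $0<\e<\frac12$ and $-3\le t\le0$, write $v^\e(t)=\e^{-1}\int_{t-\e}^tv(\tau)\dd\tau$. Let $\phi\in W^{s,p}(B_4)$ be bounded, with compact support in $B_3$. Using $\phi_{-h}-\phi$ in \eqref{eq:weak} on $[t-\e,t]$ and changing variables, we get
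\[
\int_{B_3}\partial_tw^\e\,\phi\dd x+\iint E^\e D\phi\dd\mu=\int_{B_3}(\delta_hf)^\e\phi\dd x .
\]
At each time $t$ we take $\phi=\eta^2J_{q+1}(w^\e)$, and we integrate over $(-3,T)$. This gives \eqref{eq:identity} with $w^\e,E^\e,(\delta_hf)^\e$ in place of $w,E,\delta_hf$.

Now let $\e\to0$. The terms without $\mu$ converge, since all functions involved are bounded, $w^\e\to w$ in $C([-3,0];L^2(B_3))$, and $(\delta_hf)^\e\to\delta_hf$ in $L^1(Q_3)$. In the remaining term, only pairs with $x\in B_3$ or $y\in B_3$ contribute. On this set, and for $-\frac72<t<0$, we have $Dw\in L^p(\dd\mu\dd t)$, because $w$ is bounded and belongs to $L^p(-\frac72,0;W^{s,p}(B_{13/4}))$. Hence $E\in L^{p/(p-1)}(\dd\mu\dd t)$ there, and $E^\e\to E$ in this norm. The other factor is bounded in $L^p(\dd\mu\dd t)$, since
\[
\big|D\big(\eta^2J_{q+1}(w^\e)\big)\big|\le C(|Dw^\e|+|D\eta|).
\]
Along a subsequence it converges a.e., and therefore weakly. This proves \eqref{eq:identity}.

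\smallskip
\noindent\textbf{Step 2: A pointwise bound.} The integrand of the $\mu$-integral in \eqref{eq:identity} is symmetric in $x$ and $y$, so we may suppose that $\eta(x)\ge\eta(y)$. Then $0\le D\eta\le1$ and
\[
E\,D\big(\eta^2J_{q+1}(w)\big)=\eta(y)^2G+E\,J_{q+1}(w(x))\big((D\eta)^2+2\eta(y)D\eta\big).
\]
Clearly $|E|(D\eta)^2\le8(D\eta)^p$. If $\eta(y)|Dw|\le16D\eta$, then, since $\eta(y)\le\eta(y)^{p-1}$,
\[
2|E|\eta(y)D\eta\le4\big(\eta(y)|Dw|\big)^{p-1}D\eta\le64(D\eta)^p .
\]
If instead $\eta(y)|Dw|>16D\eta$, then $|w|\le2$ and \eqref{eq:Jq} give
\[
2|E||w(x)|^q\eta(y)D\eta\le\tfrac14\eta(y)^2|E||w(x)|^{q-1}|Dw|\le\tfrac12\eta(y)^2G .
\]
In both cases,
\begin{equation}\label{eq:pointwise}
E\,D\big(\eta^2J_{q+1}(w)\big)\ge\tfrac12\eta(y)^2G-72|w(x)|^q|D\eta|^p .
\end{equation}

\smallskip
\noindent\textbf{Step 3: Conclusion.} Since $\eta(x)\ge\eta(y)$, the last term in \eqref{eq:pointwise} vanishes unless $(x,t)\in Q_{\rho+d}$. Also
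\[
\int_{\R^N}\frac{|D\eta|^p}{|x-y|^{N+sp}}\dd y\le C\int_{\R^N}\frac{\min\{1,|\xi|/d\}^p}{|\xi|^{N+sp}}\dd\xi=Cd^{-sp}\le Cd^{-2}.
\]
The integral of that term is therefore at most $Cd^{-2}\int_{Q_{\rho+d}}|w|^q$. The same bound holds for the right-hand side of \eqref{eq:identity}, because $|w|\le2$ and $|\delta_hf|\le2$. As $G\ge0$ and $\eta=1$ on $Q_\rho$, the proposition follows.
\end{proof}

We now come to the main step. Put
\[
m=q+p-1,\qquad\omega(r,\rho)=\sup_{|h|\le r}\|\delta_hu\|_{L^m(Q_\rho)} .
\]

\begin{proposition}[Decay inequality]\label{prop:decay}
There is $C_0=C_0(N)$ such that, for $0<\lambda\le\frac12$, $0<r\le d\le\frac12$ and $1\le\rho\le3-2d$,
\[
\omega(\lambda r,\rho)\le C_0\lambda\,\omega(r,\rho+2d)+C_\lambda\Big(\frac{r^{sp}}{d^2}\Big)^{\frac1{p-1}} .
\]
\end{proposition}

\begin{proof}
Let $|h|\le\lambda r$ and abbreviate $\omega=\omega(r,\rho+2d)$. We split $w=\psi_r*w+(w-\psi_r*w)$.

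\smallskip
\noindent\textbf{The mollified part.} The kernel $\delta_h\psi_r$ has integral zero, is supported in $B_r$, and has $L^1$ norm at most $|h|\|\nabla\psi_r\|_{L^1}\le C(N)\lambda$. Thus
\[
\psi_r*w=\int_{B_r}\delta_h\psi_r(z)\,\delta_{-z}u\dd z,
\]
and Minkowski's inequality gives
\begin{equation}\label{eq:smooth}
\|\psi_r*w\|_{L^m(Q_\rho)}\le C(N)\lambda\,\omega .
\end{equation}

\smallskip
\noindent\textbf{The remainder.} We have the pointwise inequality
\begin{equation}\label{eq:key}
|Dw|^m\le\lambda^m|Du|^m+C_\lambda G .
\end{equation}
This is trivial where $|Dw|\le\lambda|Du|$. Elsewhere $|Du|+|Dw|\le2|Dw|/\lambda$, so \eqref{eq:Jp} and \eqref{eq:Jq} yield
\[
G\ge(p-1)(2/\lambda)^{p-2}|Dw|^{p-1}\cdot2^{-q}|Dw|^q,
\]
and \eqref{eq:key} holds again.

We now use Jensen's inequality, \eqref{eq:key}, and the bound $\psi_r(z)\le Cr^{sp}|z|^{-N-sp}$. Since $\psi_r$ is supported in $B_r\subset B_d$,
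\begin{align*}
\|w-\psi_r*w\|_{L^m(Q_\rho)}^m&\le\int_{Q_\rho}\int_{\R^N}\psi_r(x-y)|Dw|^m\dd y\dd x\dd t\\
&\le\lambda^m\omega^m+C_\lambda r^{sp}\int_{-\rho}^0\iint_{B_{\rho+d}\times B_{\rho+d}}G\dd\mu\dd t\\
&\le\lambda^m\omega^m+C_\lambda\frac{r^{sp}}{d^2}\,\omega^q\\
&\le2\lambda^m\omega^m+C_\lambda\Big(\frac{r^{sp}}{d^2}\Big)^{\frac m{p-1}} .
\end{align*}
The third line follows from Proposition \ref{prop:cacc}, with $\rho+d$ in place of $\rho$, and H\"older's inequality. The fourth is Young's inequality with exponents $m/q$ and $m/(p-1)$. We conclude by taking $m$-th roots and adding \eqref{eq:smooth}.
\end{proof}

\section{Spatial regularity}\label{sec:space}

Iterating the decay inequality gives the spatial estimate for normalized solutions.

\begin{theorem}\label{thm:space}
Let $u$ be a normalized solution and $0<\theta<\Theta$. For every $t\in(-1,0]$, the function $u(\cdot,t)$ has a representative with
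\[
[u(\cdot,t)]_{C^\theta(B_{1/2})}\le C(N,s,p,\theta).
\]
\end{theorem}

\begin{proof}
Fix $\beta\in(\theta,\Theta)$, and then $q\ge2$ so large that $\beta q-N\ge\theta(q+1)$. Since $\beta<1$ and $\beta<sp/(p-1)$, we can fix $\lambda\in(0,\frac12]$ with
\[
C_0\lambda\le\tfrac12\lambda^\beta\qquad\text{and}\qquad(4\lambda^{sp})^{\frac1{p-1}}\le\lambda^\beta .
\]
For $k\ge0$, put
\[
r_k=\tfrac14\lambda^k,\qquad\rho_k=2+2^{-k},\qquad b_k=\lambda^{-k\beta}\omega(r_k,\rho_k).
\]
We apply Proposition \ref{prop:decay} with $r=r_k$, $\rho=\rho_{k+1}$ and $d=2^{-k-2}$. Then $\rho+2d=\rho_k$ and $r^{sp}/d^2\le16(4\lambda^{sp})^k$, so that
\[
b_{k+1}\le\tfrac12b_k+C .
\]
As $b_0\le C$, we obtain $b_k\le C$ for all $k$. Choosing $k$ with $r_{k+1}<|h|\le r_k$, we find that
\[
\|\delta_hu\|_{L^m(Q_2)}\le C|h|^\beta\qquad\text{for }|h|\le\tfrac14 .
\]
Proposition \ref{prop:cacc} with $\rho=d=1$ and H\"older's inequality turn this into a bound at each time:
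\[
\int_{B_1}|\delta_hu(x,t)|^{q+1}\dd x\le C|h|^{\beta q}\qquad\text{for }|h|\le\tfrac14,\quad-1<t\le0 .
\]
Hence, for $z\in B_{1/2}$ and $0<r\le\frac18$,
\[
\frac1{|B_r|^2}\iint_{B_r(z)\times B_r(z)}|Du|^{q+1}\dd x\dd y\le\frac C{r^{2N}}\int_{B_{2r}}\int_{B_1}|\delta_hu|^{q+1}\dd x\dd h\le Cr^{\beta q-N}\le Cr^{\theta(q+1)} .
\]
Jensen's inequality and Lemma \ref{lem:camp} finish the proof.
\end{proof}

\section{Time regularity}\label{sec:time}

From now on, $u(\cdot,t)$ denotes the representative given by Theorem \ref{thm:space}. Note that $s<\Theta$.

\begin{proposition}\label{prop:time}
Let $u$ be a normalized solution and $s<\theta<\Theta$. For all $z\in B_{1/4}$ and $-1<\tau_1<\tau_2\le0$,
\[
|u(z,\tau_2)-u(z,\tau_1)|\le C(N,s,p,\theta)\,(\tau_2-\tau_1)^{\frac\theta{sp+(2-p)\theta}} .
\]
\end{proposition}

\begin{proof}
Let $0<r\le\frac14$ and $\phi=\psi_r(z-\cdot)$. This function is supported in $B_{r/2}(z)\subset B_{3/8}$ and satisfies $|D\phi|\le Cr^{-N}\min\{1,|x-y|/r\}$. By Theorem \ref{thm:space} and the bound $|u|\le1$, for a.e.\ $t\in(-1,0]$ we have $|Du|\le C|x-y|^\theta$ for $x\in B_{3/8}$ and a.e.\ $y\in\R^N$. By symmetry in $x$ and $y$,
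\[
\iint|Du|^{p-1}|D\phi|\dd\mu\le C\int_{\R^N}\frac{\min\{1,|\xi|/r\}}{|\xi|^{N+sp-\theta(p-1)}}\dd\xi=Cr^{\theta(p-1)-sp}.
\]
The last integral converges because $0<sp-\theta(p-1)<s<1$. Moreover, $|\int f\phi\dd x|\le1\le r^{\theta(p-1)-sp}$. Therefore \eqref{eq:weak} gives
\[
|(\psi_r*u)(z,\tau_2)-(\psi_r*u)(z,\tau_1)|\le C(\tau_2-\tau_1)r^{\theta(p-1)-sp}.
\]
Theorem \ref{thm:space} also shows that $|u-\psi_r*u|\le Cr^\theta$ at both points $(z,\tau_i)$. Hence
\[
|u(z,\tau_2)-u(z,\tau_1)|\le Cr^\theta+C(\tau_2-\tau_1)r^{\theta(p-1)-sp},
\]
and we take $r=\frac14(\tau_2-\tau_1)^{1/(sp+(2-p)\theta)}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $x_0=0$ and $T_0=0$.

\smallskip
\noindent\textbf{Step 1: Removing the tail.} Put $\tilde u=u\chi_{B_R}$. For test functions supported in $B_{3R/4}$, replacing $u$ by $\tilde u$ in \eqref{eq:weak} affects only the pairs $(x,y)$ with one point outside $B_R$. Consequently, $\tilde u$ is a local weak solution in $B_{3R/4}\times(-R^{sp},0]$ with right-hand side
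\[
\tilde f(x,t)=f(x,t)+2\int_{\R^N\setminus B_R}\frac{J_p(u(x,t))-J_p(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\dd y .
\]
By \eqref{eq:Jp}, the numerator is at most $2|u(y,t)|^{p-1}$ in absolute value. Since $|x-y|\ge|y|/4$, we get $|\tilde f|\le C_1MR^{-sp}$ with $C_1=C_1(N,s,p)$.

\smallskip
\noindent\textbf{Step 2: Scaling.} Fix $c=c(N,s,p)\in(0,\frac1{16}]$ with $4c^{sp}\le1-2^{-sp}$ and $C_1c^{sp}\le1$. Set
\[
\ell=cRM^{-\frac{2-p}{sp}}\le cR,\qquad T=(cR)^{sp},\qquad Q'=Q_{R/2,(R/2)^{sp}}(0,0).
\]
For $(\bar x,\bar t)\in Q'$, we have $Q_{4\ell,4T}(\bar x,\bar t)\subset B_{3R/4}\times(-R^{sp},0]$. Since $\ell^{sp}M^{1-p}=T/M$, the function
\[
v(x,t)=M^{-1}\tilde u(\bar x+\ell x,\bar t+Tt)
\]
solves \eqref{eq:main} in $Q_4$ with right-hand side $(T/M)\tilde f(\bar x+\ell x,\bar t+Tt)$. This right-hand side is bounded by $C_1c^{sp}\le1$, and $|v|\le1$. Thus $v$ is a normalized solution.

The exponent in Proposition \ref{prop:time} tends to $\Gamma$ as the spatial exponent tends to $\Theta$. Theorem \ref{thm:space} and Proposition \ref{prop:time} therefore show that
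\begin{equation}\label{eq:v}
|v(x,t)-v(y,\tau)|\le C\big(|x-y|^\theta+|t-\tau|^\gamma\big)\qquad\text{for }x,y\in B_{1/4},\quad t,\tau\in(-1,0].
\end{equation}
So $u$ has a continuous representative in each cylinder $Q_{\ell/4,T}(\bar x,\bar t)$. These representatives agree on overlaps, because at each time they represent the same function $u(\cdot,t)\in L^2_\loc(\Omega)$.

\smallskip
\noindent\textbf{Step 3: Conclusion.} Let $(\bar x,\bar t)$, $(x,\bar t)$ and $(\bar x,t)$ belong to $Q'$, with $t\le\bar t$. Then
\[
|u(x,\bar t)-u(\bar x,\bar t)|\le CM\Big(\frac{|x-\bar x|}\ell\Big)^\theta,\qquad
|u(\bar x,\bar t)-u(\bar x,t)|\le CM\Big(\frac{\bar t-t}T\Big)^\gamma .
\]
Indeed, these inequalities follow from \eqref{eq:v} when $|x-\bar x|<\ell/4$ and when $\bar t-t<T$, respectively. Otherwise they follow from $|u|\le M$. By the definitions of $\ell$ and $T$, they are \eqref{eq:xest} and \eqref{eq:test}.

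For the last assertion, cover a compact subset of $\Omega\times I$ by the relative interiors of finitely many cylinders of the type $Q'$. The estimates just proved apply to pairs of nearby points, and the boundedness of $u$ takes care of the remaining pairs.
\end{proof}

\end{document}
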